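\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\0}{\mathbf{0}}

\begin{document}

\title{Shape fluctuations diverge along the axes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the edges of $\Z^2$ carry independent passage times whose common distribution $F$ is nondegenerate, has a finite second moment and satisfies $F(0)<p_c$. We give a short proof that $\sigma^2(T((0,0),(n,0)))\ge C\log n$ for all $n\ge1$. The hard case, first settled by Zhang, is that of a large atom at a positive minimum of the support. Earlier proofs of this case rest on Marchand's strict inequalities, and through them on oriented percolation. We replace these by one observation: inserting $K$ columns into the lattice costs more, on average, than crossing them in a straight corridor of fast edges. When the support is bounded away from zero, the only result that we quote is the Efron--Stein inequality.
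\end{abstract}

\maketitle

\section{Introduction of the model and results}

In first passage percolation, which goes back to Hammersley and Welsh \cite{HW}, the edges $e$ of $\Z^2$ carry independent passage times $t(e)\ge0$ with distribution $F$. The time $T(\gamma)$ of a path is the sum of $t(e)$ over its edges, and $T(A,B)$ is the infimum of $T(\gamma)$ over the paths from $A$ to $B$. A self-avoiding path that attains such an infimum is called \emph{optimal}. When there are several, we take the first in a fixed enumeration of the finite paths. We write $t$ for a generic passage time, $\sigma^2$ for variance, $|u|$ for the $\ell^1$ norm, and $B(m)$ for the set of vertices in $[-m,m]^2$. The point-point and point-line times are
\[
a_{0,n}=T(\0,(n,0)),\qquad b_{0,n}=T(\0,\{x=n\}).
\]
Our assumptions are
\begin{equation}\label{hyp}
F\text{ is not a point mass},\qquad Et^2<\infty,\qquad F(0)<p_c=1/2.
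\end{equation}
Under \eqref{hyp} there is an optimal path $\gamma_n$ for $a_{0,n}$ (see \cite{K86}; this is obvious when the passage times are bounded away from zero). The sequence $Ea_{0,n}$ is subadditive, so the \emph{time constant} $\mu=\lim Ea_{0,n}/n$ exists. The letters $C$ and $C_i$ stand for positive constants that depend only on $F$ and may vary from line to line.

The variance of $a_{0,n}$ is expected to be of order $n^{2/3}$. Kesten \cite{K93} proved that it is at most $Cn$. Let $r=\inf\operatorname{supp}(F)$, and let $\vec p_c$ be the critical probability of oriented percolation. Newman and Piza \cite{NP} obtained
\begin{equation}\label{log}
\sigma^2(a_{0,n})\ge C\log n
\end{equation}
if $r=0$, and also if $r>0$ and $F(r)<\vec p_c$. Pemantle and Peres \cite{PP} independently treated exponential passage times. The method of \cite{NP} is to lower passage times along $\gamma_n$. It meets a real obstacle when $r>0$ and $F(r)\ge\vec p_c$, because there are then long oriented paths of $r$-edges, and these cannot be made faster. For $F(r)>\vec p_c$, such paths produce the flat edge of the limit shape found by Durrett and Liggett \cite{DL}, and the variance in the diagonal direction stays bounded.

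Zhang \cite[Theorem 2]{Z08} proved \eqref{log} in this remaining case, assuming an exponential moment. He used a large deviation bound for oriented percolation, an inequality of Marchand \cite{M} between $\mu$ and the speed of oriented percolation, the estimates of Kesten \cite{K93} and Alexander \cite{A}, and a renormalization. Auffinger and Damron \cite{AD} found a shorter argument; see also \cite{ADH}. It needs only two moments and, together with the work of Kubota \cite{Ku}, covers every direction outside the percolation cone. It combines the Newman--Piza method with a rate of convergence and with Marchand's strict comparison theorem for time constants. In both proofs the main difficulty is passed to \cite{M}, which in turn relies on Durrett's analysis \cite{D} of the right edge in oriented percolation.

The proof below uses none of these results. As in \cite{Z08}, we first show that $\gamma_n$ can be improved in many places. Suppose that $r=1$, and let $S_R(\gamma_n)$ be the set of vertices $u\in\gamma_n$ for which some $v\in\gamma_n$ satisfies
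\begin{equation}\label{slack}
|u-v|+1<T(u,v)\le R.
\end{equation}

\begin{thm}\label{t1}
Suppose that \eqref{hyp} holds and $r=1$. There exist an integer $R$ and a constant $C$ such that, for all large $n$ and all $n^{4/5}\le m\le n$,
\[
E|B(m)\cap S_R(\gamma_n)|\ge Cm.
\]
\end{thm}

The idea is to look at oriented paths, for which columns of the lattice can be inserted and removed freely. Their time constant $\nu$ exceeds $1$, so $K$ extra columns cost about $\nu K$ on average. A straight corridor of fast edges across these columns costs only about $K$, even if each of its entrances is a slow edge. Optimal oriented paths must therefore use slow edges with positive density. It follows that oriented paths which avoid slow edges cannot keep pace with $\gamma_n$.

Lowering the passage times near a vertex of $S_R(\gamma_n)$ lowers $a_{0,n}$. One application of the Cauchy--Schwarz inequality then gives the main result.

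\begin{thm}\label{t2}
Under \eqref{hyp}, there exists $C=C(F)>0$ such that $\sigma^2(a_{0,n})\ge C\log n$ for all $n\ge1$.
\end{thm}

\begin{rem}
Theorem \ref{t2} contains Theorem 2 of \cite{Z08}, as well as the statement for all $F(0)<p_c$ that is obtained there by adding the results of \cite{NP}. The statement is known from \cite{NP,Z08,AD}; our contribution is the proof. We treat only the axis direction. Theorem \ref{t1} takes the place of Zhang's intermediate theorem on broken bridges, whose tail bound we neither need nor reprove.
\end{rem}

\begin{rem}
The new step is the proof of Lemma \ref{l3}. Its conclusion is a strict inequality of Marchand's type, and forcing a path through a local pattern is an idea of van den Berg and Kesten \cite{BK}, also used in \cite{M}. Gou\'er\'e \cite{G} removed a column of the lattice to study the monotonicity of $Ea_{0,n}$. Counting slow edges by raising their passage times is taken from \cite{AD}; see also \cite{DHHX}. The other ingredients are short forms of known arguments. Lemma \ref{l1} is Kesten's variance bound \cite{K93}. Lemma \ref{l2} uses reflection, as in \cite{A}, and sharper rates appear in \cite{A,Z10}. Lemma \ref{l4} is a standard block count. Section \ref{s5}, and the case $r=0$, follow the idea of \cite{NP}.
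\end{rem}

\section{Preliminaries for the proof of Theorem \ref{t1}}

In this section and the next, \eqref{hyp} holds and $r=1$. In particular, the number $|\gamma|$ of edges of a path is at most $T(\gamma)$.

\begin{lem}\label{l1}
Let $Z$ be the minimum of $T(\gamma)$ over a fixed nonempty family of self-avoiding paths that start in a finite set. Then $\sigma^2(Z)\le Et^2\cdot EZ$.
\end{lem}

\begin{proof}
Let $Z^e$ be the value of $Z$ after $t(e)$ is replaced by an independent copy $t'(e)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\sigma^2(Z)\le\sum_eE(Z^e-Z)_+^2$. It holds for square integrable functions of countably many independent variables, by martingale convergence. If $\gamma$ is optimal for $Z$, then $Z^e-Z\le t'(e)I(e\in\gamma)$. So the sum is at most $Et^2\cdot E|\gamma|\le Et^2\cdot EZ$.
\end{proof}

\begin{lem}\label{l2}
For all $n$, we have $0\le Ea_{0,n}-Eb_{0,n}\le Cn^{3/4}$.
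\end{lem}

\begin{proof}
The first inequality is clear. For the second, let $\ell=\lceil n^{3/4}\rceil$, and for $i,j\in\Z$ put
\begin{gather*}
I_{ij}=[i\ell,(i+1)\ell]\times\{j\ell\},\qquad W_j=\{n\}\times[(2j-1)\ell,(2j+1)\ell],\\
Z_{ij}=T(\0,I_{ij})+T(I_{ij},W_j).
\end{gather*}
A path from $\0$ to $W_j$ must meet the line $\{y=j\ell\}$, so $b_{0,n}\ge\inf_{i,j}Z_{ij}$. Reflection in that line fixes $I_{ij}$ and maps $W_j$ onto $W_0$, which contains $(n,0)$. Since $I_{ij}$ and $W_0$ have $3\ell$ edges in total,
\[
EZ_{ij}=ET(\0,I_{ij})+ET(I_{ij},W_0)\ge Ea_{0,n}-3\ell Et.
\]
If the $\ell^1$ distance from $\0$ to $I_{ij}$ exceeds $nEt$, then $Z_{ij}\ge nEt\ge Ea_{0,n}$. Let $\Lambda$ be the set of the other pairs $(i,j)$. It has at most $C(n/\ell)^2$ elements, and for each of them $\sigma^2(Z_{ij})\le Cn$ by Lemma \ref{l1}. We have
\[
b_{0,n}\ge Ea_{0,n}-3\ell Et-\Bigl(\sum_{(i,j)\in\Lambda}(Z_{ij}-EZ_{ij})^2\Bigr)^{1/2},
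\]
and the last term has mean at most $C(n/\ell)\sqrt n\le Cn^{3/4}$.
\end{proof}

Next we double the excess of each passage time over $1$. Put
\[
s(e)=2t(e)-1,\qquad s(\gamma)=\sum_{e\in\gamma}s(e),
\]
and write $s$ for a generic $s(e)$. A path is \emph{northeast} if all its steps go right or up, and \emph{southeast} if they all go right or down. Let $D_n$ be the minimum of $s(\gamma)$ over the northeast paths from $\0$ that end at their first visit to $\{x=n\}$.

By \emph{column} $i$ we mean the set of edges whose left or lower endpoint lies on $\{x=i\}$. The optimal path for $D_n$ depends only on columns $0,\dots,n-1$. Continuing from its endpoint gives $ED_{n+m}\le ED_n+ED_m$, so
\[
\nu=\lim_{n}ED_n/n=\inf_{n\ge1} ED_n/n
\]
exists. We note that $\nu>1$. Indeed, for $\theta>0$ let $\varphi=Ee^{-\theta(s-1)}$. Jensen's inequality and a sum over the number of vertical steps in each column give
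\[
e^{-\theta(ED_n-n)}\le\sum_\gamma Ee^{-\theta(s(\gamma)-n)}=\Bigl(\frac{\varphi}{1-e^{-\theta}\varphi}\Bigr)^n.
\]
The fraction tends to $F(1)<1$ as $\theta\to\infty$. Fixing a large $\theta$, we get $\nu>1$.

\begin{lem}\label{l3}
We have $\nu>\mu$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $1+2\eta<\nu$ and $F(1+\eta)<1$. Call $e$ \emph{heavy} if $t(e)>1+\eta$, and \emph{light} otherwise. Both types have positive probability. Fix $K$ so large that
\[
\lambda:=E(s\mid t>1+\eta)+(K-1)(1+2\eta)<\nu K-1.
\]
Since $ED_n/n\to\nu$, there are infinitely many multiples $n$ of $K$ with
\begin{equation}\label{incr}
ED_{n+K}\ge ED_n+\lambda+1.
\end{equation}
Fix such an $n$, let $\gamma$ be the optimal path for $D_{n+K}$, and let $i\in\{0,K,2K,\dots,n\}$. We show that, with probability bounded below, $\gamma$ uses a heavy edge in columns $i,\dots,i+K-1$.

Delete these $K$ columns, and close the gap by moving all later columns $K$ steps to the left. The result is again an i.i.d.\ configuration. Let $\gamma'$ be its optimal path for $D_n$, and let $(i,y)$ be the first vertex of $\gamma'$ on $\{x=i\}$. Both $\gamma'$ and $y$ are independent of the deleted columns.

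In the original configuration, call the horizontal segment from $(i,y)$ to $(i+K,y)$ the \emph{corridor}. Its \emph{entrances} are its first edge and the $K-1$ vertical edges from $(i+j,y-1)$ to $(i+j,y)$, $0<j<K$. Let $U$ consist of the corridor edges and the entrances. These $2K-1$ edges all lie in the deleted columns. Let $A$ be the event that the entrances are heavy and the other edges of $U$ are light. Then $A$ is independent of the remaining columns, and $p=P(A)>0$ does not depend on $n$ or $i$.

Inserting the corridor into $\gamma'$ at $(i,y)$ produces an admissible path for $D_{n+K}$. By \eqref{incr},
\begin{equation}\label{upper}
E(D_{n+K}\mid A)\le ED_n+\lambda\le ED_{n+K}-1.
\end{equation}
On the other hand, start from a configuration conditioned on $A$, and give the edges of $U$ fresh independent passage times with distribution $F$. This restores the unconditioned law. It can raise $D_{n+K}$ only if $\gamma$ used an edge of $U$, and then by at most the sum of the new values $s(e)$, $e\in U$. Hence
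\begin{equation}\label{lower}
ED_{n+K}\le E(D_{n+K}\mid A)+2K\,Es\cdot P(\gamma\text{ uses an edge of }U\mid A).
\end{equation}
A northeast path from $\0$ can reach an interior vertex of the corridor only along an edge of $U$. So the first edge of $U$ that it uses is an entrance, which is heavy on $A$. By \eqref{upper} and \eqref{lower},
\[
P(\gamma\text{ uses a heavy edge in columns }i,\dots,i+K-1)\ge c:=\frac{p}{2K\,Es}.
\]

Summing over $i$, the expected number of heavy edges of $\gamma$ is at least $c(n+K)/K$. Since $s(e)-t(e)$ is nonnegative, and exceeds $\eta$ on heavy edges,
\[
Eb_{0,n+K}\le ET(\gamma)\le ED_{n+K}-\eta c(n+K)/K.
\]
Divide by $n+K$ and let $n\to\infty$ through values satisfying \eqref{incr}. By Lemma \ref{l2}, $\mu\le\nu-\eta c/K$.
\end{proof}

From now on,
\[
\varepsilon=(\nu-\mu)/4,\qquad \delta=\varepsilon/(2\nu).
\]
Given an integer $L\ge1$, call a vertex $v=(v_1,v_2)$ \emph{fast} if there is a northeast or southeast path $\gamma$ from $v$, ending at its first visit to $\{x=v_1+L\}$, with $s(\gamma)\le(\nu-\varepsilon)L+1$.

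\begin{lem}\label{l4}
There is an $L$ such that, for each $k\ge1$, the following holds with probability at least $1-\delta$. Every sequence of vertices $w_j=(jL,y_j)$, $0\le j<k$, with $y_0=0$ and $\sum_j|y_j-y_{j-1}|\le\nu kL$ contains at most $\delta k$ fast vertices.
\end{lem}

\begin{proof}
Fix an integer $N\ge2Es/\varepsilon$, and take $L=N\ell$ with $\ell$ a large integer. Let $V_{j,h}$ be the vertical segment from $(jL,h\ell)$ to $(jL,h\ell+\ell-1)$, and let $q$ be the probability that it contains a fast vertex. If a vertex of $V_{0,0}$ is fast because of a northeast path, then by first walking up to that vertex we get
\[
D_L-s(V_{0,0})\le(\nu-\varepsilon)L+1.
\]
The left side has mean at least $(\nu-\varepsilon/2)L$. Its variance is at most $CL$, by Lemma \ref{l1} applied to the times $s(e)$. Southeast paths are symmetric, so Chebyshev's inequality shows that $q\to0$ as $\ell\to\infty$.

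For a sequence as in the lemma, $w_j\in V_{j,h_j}$, where $h_0=0$ and $\sum_j|h_j-h_{j-1}|\le(\nu N+1)k$. The number of such sequences $(h_j)$ is at most
\[
2^{(\nu N+1)k}\Bigl(\sum_{d\in\Z}2^{-|d|}\Bigr)^{k}=(3\cdot2^{\nu N+1})^k.
\]
For fixed $(h_j)$, the events that $V_{j,h_j}$ contains a fast vertex depend on disjoint sets of columns. So more than $\delta k$ of them occur with probability at most $2^kq^{\delta k}$. The assertion therefore fails with probability at most $(6\cdot2^{\nu N+1}q^\delta)^k$. For large $\ell$, this is at most $\delta$ for all $k\ge1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Take $L$ from Lemma \ref{l4}, and put $R=\lceil\nu L\rceil$ and $k=\lfloor m/R\rfloor$. For $0\le j\le k$, let $w_j$ be the first vertex of $\gamma_n$ on $\{x=jL\}$. Put $T_j=T(w_j,w_{j+1})$, so that $\sum_{j<k}T_j=T(\0,w_k)$.

The part of $\gamma_n$ after $w_k$ joins the line $\{x=kL\}$ to $(n,0)$. By Lemma \ref{l2} and subadditivity,
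\[
ET(\0,w_k)\le Ea_{0,n}-Eb_{0,n-kL}\le Ea_{0,kL}+Cn^{3/4}\le(\mu+\varepsilon)kL
\]
for all large $n$, uniformly in $n^{4/5}\le m\le n$. By Markov's inequality, the event
\begin{equation}\label{eff}
T(\0,w_k)\le(\mu+2\varepsilon)kL
\end{equation}
has probability at least $\varepsilon/(\mu+2\varepsilon)\ge2\delta$. On \eqref{eff}, at least $k\varepsilon/(\mu+3\varepsilon)\ge2\delta k$ indices $j<k$ satisfy
\begin{equation}\label{short}
T_j\le(\mu+3\varepsilon)L=(\nu-\varepsilon)L.
\end{equation}
Also on \eqref{eff}, we have $\sum_{j<k}|w_{j+1}-w_j|\le\nu kL\le m$. Thus all the $w_j$ lie in $B(m)$, and they form a sequence of the kind considered in Lemma \ref{l4}. So with probability at least $\delta$, there are at least $\delta k$ indices $j$ such that $w_j\in B(m)$, \eqref{short} holds, and $w_j$ is not fast.

We claim that $w_j\in S_R(\gamma_n)$ for each such $j$. Otherwise $T_j\le|w_{j+1}-w_j|+1$, because $T_j\le R$. Let $\pi$ be the piece of $\gamma_n$ from $w_j$ to $w_{j+1}$. Its length is at most $T_j$ and has the same parity as $|w_{j+1}-w_j|$, so $|\pi|=|w_{j+1}-w_j|$. Hence $\pi$ is northeast or southeast, and
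\[
s(\pi)=2T_j-|\pi|\le T_j+1\le(\nu-\varepsilon)L+1.
\]
This makes $w_j$ fast, a contradiction. Therefore $E|B(m)\cap S_R(\gamma_n)|\ge\delta^2k\ge Cm$ for large $n$. \qed

\section{A corollary of Theorem \ref{t1}}

We return to a general $F$ satisfying \eqref{hyp}. After multiplying all passage times by a constant, we may assume that $r=0$ or $r=1$. Given $R$ and $z$, let $Q_u$ be the set of edges with both endpoints in $u+B(R)$. Let $a^u_{0,n}$ be the value of $a_{0,n}$ after $t(e)$ is replaced by $\min\{t(e),z\}$ for all $e\in Q_u$. The resulting \emph{gain} is
\[
G_u=a_{0,n}-a^u_{0,n}\ge0.
\]

\begin{cor}\label{c1}
There exist $R$, $z$ and $C$, with $F(z)>0$, such that for all large $n$ and all $n^{4/5}\le m\le n$,
\[
\sum_{u\in B(m)}EG_u\ge Cm.
\]
\end{cor}

\begin{proof}
If $r=1$, take $R$ from Theorem \ref{t1} and $z=1+1/(2R)$. Let $u\in S_R(\gamma_n)$, and let $v$ be as in \eqref{slack}. A shortest lattice path between $u$ and $v$ lies in $Q_u$, and its new passage time is at most $z|u-v|\le|u-v|+1/2$. Using it in place of the piece of $\gamma_n$ between $u$ and $v$, we get $G_u\ge1/2$. Now apply Theorem \ref{t1}.

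The case $r=0$ does not need Theorem \ref{t1}. We use instead Proposition 5.8 of Kesten \cite{K86}: if i.i.d.\ nonnegative passage times vanish with probability less than $p_c$, then with probability at least $1-C_1e^{-C_2m}$, every self-avoiding path from $\0$ with at least $m$ edges has passage time at least $C_3m$. Take $R=1$ and $z>0$ with $F(z)<p_c$. The first $m$ edges of $\gamma_n$ start at distinct vertices of $B(m)$. If such an edge $e$ starts at $u$, then $G_u\ge(t(e)-z)_+$. Kesten's estimate for the passage times $(t(e)-z)_+$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

Take $R$ and $z$ from Corollary \ref{c1}, and let $n$ be large. Let $A_u$ be the event that $t(e)\le z$ for all $e\in Q_u$, and put
\[
\xi_u=1-I(A_u)/P(A_u).
\]
These variables have mean zero and are bounded by a constant. Moreover, $\xi_u$ and $\xi_v$ are independent unless $v\in u+B(2R)$. The law of $t$ given $t\le z$ is stochastically smaller than the law of $\min\{t,z\}$, and $a_{0,n}$ is nondecreasing in the passage times. Hence
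\begin{equation}\label{cov}
E(a_{0,n}\xi_u)=Ea_{0,n}-E(a_{0,n}\mid A_u)\ge EG_u.
\end{equation}

Let $Y_m=m^{-1}\sum_{u\in B(m)}\xi_u$. For $n^{4/5}\le m\le m'\le n$, Corollary \ref{c1} with \eqref{cov}, and the finite range of dependence, give respectively
\[
E(a_{0,n}Y_m)\ge C_1,\qquad |E(Y_mY_{m'})|\le\frac{C|B(m)|}{mm'}\le C_2\frac{m}{m'}.
\]
Let $Y$ be the sum of $Y_m$ over the powers of two in $[n^{4/5},n]$, and let $J\ge C\log n$ be their number. Then $EY=0$, $E(a_{0,n}Y)\ge C_1J$ and $EY^2\le3C_2J$. By the Cauchy--Schwarz inequality,
\[
\sigma^2(a_{0,n})\ge\frac{(E(a_{0,n}Y))^2}{EY^2}\ge\frac{C_1^2}{3C_2}J\ge C\log n.
\]

For the finitely many remaining $n$, it is enough that $a_{0,n}$ is not constant. Choose $z'$ with $0<F(z')<1$. If all edges in $B(n)$ have passage time at most $z'$, then $a_{0,n}\le nz'$. If all have passage time greater than $z'$, then $a_{0,n}>nz'$. Both events have positive probability, and Theorem \ref{t2} follows. \qed

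\end{document}
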